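# Rigidity of arc graphs and flip graphs without injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irmak proved that injective simplicial self-maps of the arc complex of a nonorientable surface are induced by homeomorphisms. We show that injectivity is unnecessary and that a subgraph of linear size suffices. With exactly twelve exceptions, every marked surface of complexity $d\ge1$, orientable or not, has a set of at most $5d$ arcs on which every edge-preserving map to an arc graph of complexity at most $d$ is induced by a homeomorphism. We also show that if a surface has at least five triangles, then every graph homomorphism from its flip graph to any flip graph is induced by an embedding of surfaces.

## 1. Introduction

A *marked surface* $S$ is a compact connected surface, orientable or not, with a finite set of marked points that meets every boundary component. We assume that $S$ admits an ideal triangulation. Interior marked points are called *punctures*. Homeomorphisms and isotopies respect the marked points.

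An *arc* is an isotopy class of essential simple arcs between marked points, not isotopic to a boundary segment. Every triangulation has the same number $d=d(S)$ of arcs, called the *complexity*, and the same number $t=t(S)$ of triangles. Counting sides gives $3t\ge 2d$.

The *arc graph* $\mathcal A(S)$ has the arcs as vertices, with an edge between distinct arcs that have disjoint interiors. The arc complex is its flag complex. The *flip graph* $\mathcal F(S)$ has the triangulations as vertices, with an edge between triangulations that differ in one arc. A *homomorphism* of graphs sends adjacent vertices to adjacent vertices. It need not be injective, even locally.

### Previous results

Irmak [Ir1] proved that injective simplicial self-maps of the arc complex are induced by homeomorphisms when $S$ is nonorientable and $\partial S=\emptyset$. (Her boundary components are our punctures.) The orientable case is due to Irmak and McCarthy [IM]. The strongest later results that I know all concern orientable surfaces, and all assume at least local injectivity.

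* Disarlo [D] treated isomorphisms of arc complexes of surfaces with marked boundary.
* Shinkle [S1] treated closed $S$ and $S'$ with $d(S')\le d(S)$, where $S$ is not the thrice-punctured sphere. She exhausted $\mathcal A(S)$ by finite sets on which every *locally injective* simplicial map to $\mathcal A(S')$ is induced by a homeomorphism. Sadanand and Shinkle [SS] obtained finite rigid sets for *injective* maps for most surfaces with boundary.
* Aramayona, Koberda and Parlier [AKP] proved that *injective* homomorphisms $\mathcal F(S)\to\mathcal F(S')$ are induced by embeddings, unless $S$ is a subsurface of a sphere with at most four marked points or a torus with at most two. They left open whether this holds for some of the excluded surfaces. Shinkle [S2] proved a finite version, with finite subgraphs depending on both $S$ and $S'$.

For curve graphs, finite rigid sets were introduced in [AL], and edge-preserving maps were studied in [HH, Ir2].

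### New results

We regard sets of arcs as induced subgraphs. Call $X\subset\mathcal A(S)$ **rigid** if, for every marked surface $S'$ with $d(S')\le d(S)$, every homomorphism $X\to\mathcal A(S')$ is induced by a homeomorphism $S\to S'$, unique up to isotopy.

Call $S$ **exceptional** if $t\le2$, or if $S$ is the once-punctured triangle or the twice-punctured monogon. There are twelve exceptional surfaces with $d\geq 1$; see §5.

**Theorem A.** *Let $S$ be a marked surface with $d\ge1$.*

1. *If $S$ is not exceptional, then $\mathcal A(S)$ is the union of finite rigid sets $X_0\subset X_1\subset\cdots$ with*
$$|X_0|\le 7d-3t\le5d.$$
*In particular, $\mathcal A(S)$ is rigid.*
2. *If $S$ is exceptional, there is a homomorphism $\mathcal A(S)\to\mathcal A(S')$ with $d(S')=d$ and $S'$ not homeomorphic to $S$. Hence no set of arcs is rigid.*
3. *Every rigid set has more than $d$ elements.*
4. *Every endomorphism of $\mathcal A(S)$ is induced by a homeomorphism if and only if $t\ne2$.*

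In the setting of [Ir1], a nonorientable surface $N$ of genus $g$ with $r$ holes has $d=3(g+r-2)$ and $t=2(g+r-2)$. For $g+r\ge4$, therefore, every edge-preserving self-map of $\mathcal A(N)$ is induced by a unique mapping class, and $\mathcal A(N)$ has a rigid set of at most $15(g+r-2)$ arcs. For $g+r=3$, injectivity cannot be dropped.

For flip graphs we can also remove the bound on the target. A map from a subgraph of $\mathcal F(S)$ to $\mathcal F(S')$ is *induced by an embedding* if it has the form $T\mapsto\theta(T)\cup D$. Here $D$ is a set of disjoint arcs cutting $S'$ into a marked surface $S''$ and some triangles, and $\theta:S\to S''$ is a homeomorphism.

**Theorem B.** *Suppose $t(S)\ge5$. For every marked surface $S'$, every homomorphism $\mathcal F(S)\to\mathcal F(S')$ is induced by an embedding. Moreover, $\mathcal F(S)$ is an increasing union of finite subgraphs, independent of $S'$, for which the same holds.*

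*If $S$ is not exceptional and $t(S)\le4$, both statements hold for locally injective homomorphisms.*

The bound $t\ge5$ is sharp (Example 11). Theorem B and the examples in §5 also settle the question in [AKP] for all surfaces with $t\ge3$, including the four-punctured sphere and the twice-punctured torus.

To my knowledge, the finite rigidity statements are the first for these graphs in the nonorientable case. The removal of injectivity, the linear bound, and the independence of $S'$ in Theorem B are new for orientable surfaces as well.

Building a homeomorphism on one triangulation and propagating it by flips is the strategy of [IM, Ir1, S1]. The use of short cycles in flip graphs, and of the fixed set of arcs $D$, follows [KP, AKP, S2]. Our replacement for injectivity is parity: the five diagonals of a pentagon form an odd cycle, which cannot be folded.

## 2. Preliminaries

A *multiarc* is a set of distinct, pairwise disjoint arcs. We represent arcs by geodesics in a fixed hyperbolic metric in which the marked points are ideal. Cutting along a multiarc $K$ gives marked surfaces, the *pieces* of $K$. Sides and corners of a piece are always considered before regluing.

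The link $\operatorname{Lk}K$ is the graph of arcs adjacent to every arc of $K$. It is the join of the arc graphs of the pieces. We use the theorem that any two triangulations of a marked surface, orientable or not, are connected by flips [H]. Applied to the pieces, it shows that the triangulations containing a given multiarc are connected by flips.

The *dual graph* $G(T)$ of a triangulation $T$ has a vertex for each triangle and an edge for each arc. It is connected and has degrees at most three. An arc $a\in T$ is flippable exactly when it is not a loop of $G(T)$. We write $T^a$ for the flipped triangulation and $a^*$ for its new arc. Call $T$ *loopless* if $G(T)$ has no loops.

Distinct arcs $a,b\in T$ are called

* *consecutive* if they form a path with three distinct vertices in $G(T)$;
* *distant* if they have no common vertex in $G(T)$;
* *parallel* if they form a 2-cycle in $G(T)$.

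**Lemma 1.** *The graph $\operatorname{Lk}(T\setminus\{a,b\})$ is a 5-cycle if $a,b$ are consecutive, and a 4-cycle if they are distant and both flippable. Otherwise it is a finite or infinite path.*

*Proof.* If $a,b$ are consecutive, the only nontriangular piece is a pentagon.

If they are distant, there are two nontriangular pieces. Each is a quadrilateral, which has two crossing arcs, or a triangle with two sides glued, which has one arc.

In the remaining case, the nontriangular piece is a quadrilateral with two sides glued. There are three such surfaces.

* The annulus with one marked point on each boundary component. Its arc graph is a line.
* The once-punctured bigon with corners $x,y$. Its arc graph is the path $\ell_x,r_x,r_y,\ell_y$. Here $r_x$ joins $x$ to the puncture, and $\ell_x$ is the loop at $x$ around $r_x$.
* The Möbius band with two boundary marked points $x,y$. Its arc graph is the path $\ell_x,c_x,c_{xy},c_y,\ell_y$. Here $c_x,c_{xy},c_y$ pass through the crosscap, and $\ell_x,\ell_y$ go around it. ∎

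Suppose $U\subset T$ is the edge set of a subtree of $G(T)$. Then $T\setminus U$ cuts $S$ into triangles and a polygon $P=P(T,U)$ with $|U|+3$ sides. We call $P$ a *polygon of $T$*, and regard the multiarc $T\setminus U$ as part of its data. Its *support* is
$$\langle P\rangle=(T\setminus U)\cup\{\text{diagonals of }P\}.$$
An *isomorphism* of polygons is a bijection of corners that preserves adjacency. If $t\ge3$, every flip takes place in a pentagon, because every non-loop edge of $G(T)$ extends to a subtree with two edges.

A *cut system* is a multiarc that cuts $S$ into a single polygon. The cut systems contained in $T$ are the complements of the spanning trees of $G(T)$. They have $d-t+1$ arcs.

**Lemma 2.** *If $t\ge3$, then for every $T$ there is a loopless triangulation containing all the cut systems contained in $T$.*

*Proof.* If $a$ is a loop of $G(T)$, the other edge $b$ at its vertex is a bridge. So $b$ separates $S$ and lies in no cut system. Flipping $b$ puts the two sides of $a$ in different triangles and creates no loop. Repeat until no loops remain. ∎

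## 3. Pentagons and hexagons

Let $X\subset\mathcal A(S)$ contain a triangulation $T$, and let $\varphi:X\to\mathcal A(S')$ be a homomorphism with $d(S')\le d(S)$. Homomorphisms are injective on cliques. Hence $d(S')=d(S)$, and $\varphi$ maps $T$ bijectively onto a triangulation $\varphi T$.

**Lemma 3.**

(a) *Let $P=P(T,U)$ be a pentagon or hexagon with $\langle P\rangle\subset X$. Then $\varphi U$ is a subtree of $G(\varphi T)$, and a unique isomorphism $h_P:P\to P(\varphi T,\varphi U)$ agrees with $\varphi$ on all diagonals.*

(b) *Suppose $a,b\in T$ are distant, and each is a diagonal of a pentagon of $T$ with support in $X$. Then $\varphi a,\varphi b$ are distant.*

(c) *For $P$ as in (a), any homomorphism $X\to\mathcal A(S')$ that agrees with $\varphi$ on $T$ agrees with it on $\langle P\rangle$.*

*Proof.* First let $P$ be a pentagon, and put $K=T\setminus U$. The map $\varphi$ sends the 5-cycle $\operatorname{Lk}K$ into $\operatorname{Lk}\varphi K$, so the latter is not bipartite. By Lemma 1 it is the 5-cycle of diagonals of a pentagon. A homomorphism between 5-cycles is an isomorphism, and the ten isomorphisms of these cycles correspond to the ten isomorphisms of the pentagons. Such an isomorphism is determined by its values on two adjacent vertices. This proves (a) and (c) for pentagons.

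For (b), the pentagon case gives $\varphi a\ne\varphi a^*$ and $\varphi b\ne\varphi b^*$. So $\varphi a,\varphi b,\varphi a^*,\varphi b^*$ is a 4-cycle in $\operatorname{Lk}\varphi(T\setminus\{a,b\})$. Now apply Lemma 1.

Finally, let $P$ be a hexagon and $K=T\setminus U$. Triangulate $P$ so that its diagonals form a dual path $f,e,g$. By what we have proved, $\varphi e$ is consecutive to both $\varphi f$ and $\varphi g$, and these two are distant. So the images form a path with four vertices, and $\varphi K$ cuts $S'$ into triangles and a hexagon $P'$.

Now triangulate $P$ by three diagonals bounding a central triangle. They are pairwise consecutive. So are their images, which therefore bound a central triangle of $P'$. A unique isomorphism $h_P:P\to P'$ agrees with $\varphi$ on these three diagonals. Every other diagonal lies in a pentagon of this triangulation. On the corresponding 5-cycle, $h_P$ and $\varphi$ have the same image and agree on two adjacent vertices, so they coincide. This proves (a). Part (c) follows from the pentagon case by flipping inside $P$. ∎

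We call $h_P$ the *chart* of $P$. It maps each triangle of $T$ in $P$ isomorphically onto a triangle of $\varphi T$. Uniqueness of charts gives the following.

> **(Compatibility.)** If a pentagon $Q$ is obtained by cutting a triangle off a hexagon $H$ with $\langle H\rangle\subset X$, then $h_Q=h_H|_Q$.

## 4. Proof of Theorem A(1)

Let $S$ be non-exceptional. We will choose a cut system $C$ with polygon $P$, and a triangulation $T\supset C$. Then we construct $X_0$ in two stages.

* **Stage I** uses $d+3t-6$ arcs, including $T$. It forces every homomorphism $\varphi$ as in §3 to determine an isomorphism $h$ from $P$ to a piece $P'$ of $\varphi C$, agreeing with $\varphi$ on $T\setminus C$.
* **Stage II** adds at most six arcs for each $c\in C$. It forces $h$ to *respect $c$*. This means that $h$ takes the two sides of $c$ to the two sides of $\varphi c$, compatibly with the directions of the gluings.

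The total number of arcs is at most $d+3t-6+6(d-t+1)=7d-3t$.

### 4.1. The case $t\ge4$

**Stage I.** Choose any cut system $C$, and obtain $T$ by triangulating $P$ as a fan. Let $\Delta_1,\dots,\Delta_t$ be the successive triangles and $e_1,\dots,e_{t-1}$ the successive diagonals. For $1\le k\le t-3$, let $H_k$ be the hexagon formed by $\Delta_k,\dots,\Delta_{k+3}$. Put all the supports $\langle H_k\rangle$ into $X_0$.

An arc of this set outside $T$ crosses one, two or three successive $e_i$, and is determined by which ones it crosses. So we have used
$$d+(t-1)+(t-2)+(t-3)=d+3t-6$$
arcs.

By Lemma 3, the arcs $\varphi e_i,\varphi e_j$ are consecutive when $|i-j|=1$ and distant when $|i-j|\ge2$. They therefore form a path with $t$ distinct vertices, which defines a polygon $P'$. By compatibility, the charts $h_{H_k}$ agree on overlaps. They assemble into an isomorphism $h:P\to P'$.

**Stage II.** Let $c\in C$ have sides $s,\bar s$, lying in $\Delta_i,\Delta_j$ with $i\le j$. If $j-i\ge3$, put $T_c=T$.

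Otherwise, choose $H_k$ containing $\Delta_i,\dots,\Delta_j$. Obtain $T_c$ from $T$ by retriangulating $H_k$ so that all three diagonals separate $s$ from $\bar s$. To do this, cut off the triangle formed by $s$ and an adjacent side other than $\bar s$, and repeat with the new diagonal in place of $s$.

In both cases $G(T_c)$ has a cycle with distinct vertices $E_1,\dots,E_n$, where $n\ge4$. The edge $c$ joins $E_n$ to $E_1$, and the other edges of the cycle are diagonals of $P$. Subpaths of the cycle give four pentagons of $T_c$:
$$Q_0=[E_{n-2},E_{n-1},E_n],\qquad Q_1=[E_{n-1},E_n,E_1],$$
$$Q_2=[E_n,E_1,E_2],\qquad Q_3=[E_1,E_2,E_3].$$
Since $n\ge4$, each pair $Q_m,Q_{m+1}$ spans a hexagon of $T_c$. Add the supports of these three hexagons to $X_0$.

Each of $Q_0,Q_3$ lies in some $H_k$, so every new arc crosses $c$. A new arc is determined by the edges it crosses. These form a subpath of the cycle that contains $c$ and has one, two or three edges. So there are at most $1+2+3=6$ new arcs.

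By compatibility, $h_{Q_0}$ and $h_{Q_3}$ are restrictions of $h$, and
$$h_{Q_1}|_{E_n}=h_{Q_0}|_{E_n}=h|_{E_n},$$
$$h_{Q_1}|_{E_1}=h_{Q_2}|_{E_1}=h_{Q_3}|_{E_1}=h|_{E_1}.$$
In $Q_1$, the triangles $E_n$ and $E_1$ are glued along the diagonal $c$, and $h_{Q_1}(c)=\varphi c$. Hence $h$ respects $c$.

### 4.2. The case $t=3$

Here $P$ is a pentagon. We can choose $C$ so that the cyclic gluing word of $P$ has no subword $xx^{-1}$.

This is clear if $|C|=0$. If $|C|=1$, such a subword would make $S$ the once-punctured triangle. If $|C|=2$, then $S$ has a single boundary segment $\partial$, and the complement of its punctures has Euler characteristic $-1$. Apart from the twice-punctured monogon, the possibilities are the once-punctured Möbius band, the one-holed torus and the one-holed Klein bottle. For these we use the words
$$abab\,\partial,\qquad aba^{-1}b^{-1}\partial,\qquad aabb\,\partial.$$

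**Stage I.** Take any $T\supset C$, put the $d+3$ arcs of $\langle P\rangle$ into $X_0$, and let $h=h_P$.

**Stage II.** Consider first a 3-cycle $e,f,g$ in the dual graph of any triangulation. The *pivot* of one of its triangles is the corner between the two cycle edges. Call a cycle edge *zigzag* if the pivots of its two triangles lie at different ends of it. Thus $e$ is zigzag exactly when $f,g$ are opposite sides of the quadrilateral around $e$. This gives two rules.

* **(Z1)** If $e$ is not zigzag, flipping $e$ makes $f,g$ parallel.
* **(Z2)** If $e$ is zigzag, flipping $e$ gives a 3-cycle $e^*,f,g$, and each of $f,g$ changes from zigzag to non-zigzag or conversely. Indeed, the two pivots in the quadrilateral move to the other ends of $f$ and $g$, while the third pivot stays fixed.

Let $c\in C$. Choose $T_c\supset C$ so that both diagonals of $P$ separate the two sides of $c$. Together with $c$, they form a 3-cycle. If none of its edges were zigzag, the three pivots would lie at one corner of $P$, and the sides of $c$ would be glued as $cc^{-1}$ at that corner. So we can name the three edges $e,f,g$ with $e$ zigzag.

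Add to $X_0$ the supports of the three pentagons determined by pairs of cycle edges in $T_c$. One of them is $P$. The new arcs are $c^*$ and one further diagonal in each of the other two pentagons.

Next we add three *tests*. Suppose $x,y,z$ is a 3-cycle in a triangulation $U$, the supports of its three pentagons are already in $X_0$, and $x$ is zigzag. To *test $x$ in $U$* is to add the support of $P(U^x,\{y,z\})$. This adds at most one arc, since the flips of $y$ and $z$ in $U^x$ are already diagonals of $P(U,\{x,y\})$ and $P(U,\{x,z\})$. After the test, the supports of all three pentagons of the new cycle are present.

Test $e$ in $T_c$. Then test each of $f,g$ in whichever of $T_c,T_c^e$ it is zigzag. In total we have added at most six arcs.

By Lemma 3, the arcs $\varphi e,\varphi f,\varphi g$ are pairwise consecutive in $\varphi T_c$, so they form a 3-cycle or a tripod. Also $\varphi e^*\neq\varphi e$, so $\varphi(T_c^e)$ is the flip of $\varphi T_c$ at $\varphi e$. The first test shows that $\varphi f,\varphi g$ are consecutive after this flip. This excludes the tripod, in which they would become distant. By (Z1), it also shows that $\varphi e$ is zigzag.

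In the same way, the other two tests show that the images of the tested edges are zigzag. By (Z2), each of $e,f,g$ is therefore zigzag in $T_c$ if and only if its image is zigzag in $\varphi T_c$.

Map each triangle of the cycle to the corresponding triangle of the image cycle, matching the two cycle edges by $\varphi$. These maps send pivots to pivots, so they respect all three gluings. Along the two diagonals of $P$ they assemble into an isomorphism $P\to P'$. It agrees with $h$ on two disjoint diagonals, so it equals $h$. Hence $h$ respects $c$.

### 4.3. Conclusion

**Existence.** Both sides of every arc of $\varphi C$ belong to $P'$. Since $S'$ is connected, $P'$ is the only piece of $\varphi C$. The isomorphism $h$ matches the side pairings, so it gives a homeomorphism $\theta:S\to S'$ that agrees with $\varphi$ on $T$.

The set $X_0$ was built from $T$ by repeatedly adding the support of a pentagon or hexagon of a triangulation already present. By Lemma 3(c), $\theta$ induces $\varphi$ on all of $X_0$.

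**Uniqueness.** Suppose a self-homeomorphism of $S$ fixes every arc of $X_0$. Isotope it to preserve each arc of $T$. It preserves a pentagon of $T$ and fixes its five diagonals, so it fixes the corners of that pentagon. Thus it preserves some triangle of $T$ and each of its corners. Passing to adjacent triangles, the same holds for every triangle. By the Alexander trick, it is isotopic to the identity. So $X_0$ is rigid.

**Exhaustion.** Obtain $X_{n+1}$ from $X_n$ by adding the supports of all pentagons of all triangulations contained in $X_n$. These sets are finite, and they are rigid by Lemma 3(c). Every flip takes place in a pentagon, so they exhaust $\mathcal A(S)$. The uniqueness on $X_0$ then shows that $\mathcal A(S)$ is rigid. ∎

The last argument also proves the following, for exceptional surfaces as well.

> **(Propagation.)** If $t\ge3$ and $d(S')\le d(S)$, two homomorphisms $\mathcal A(S)\to\mathcal A(S')$ that agree on every arc of one triangulation are equal.

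## 5. Sharpness: proof of Theorem A(2)–(4)

A $d$-colourable graph maps homomorphically into a triangulation of any surface of complexity $d$. Both the $(d+3)$-gon and the once-punctured $d$-gon have complexity $d$, and at least one of them is not $S$. So a $d$-colourable set of arcs is not rigid. This proves (3).

**Surfaces with $t\le2$.** There are ten of these with $d\ge1$, and each has a $d$-colourable arc graph.

* For $d=1$, they are the quadrilateral, the once-punctured monogon and the Möbius band with one marked point. Their arc graphs have no edges.
* For $d=2$, they are the three surfaces listed in Lemma 1. Their arc graphs are paths.
* For $d=3$, they are the four closed surfaces below. Their arc graphs are known; see [IM] and [Ir1, §2]. Each is built from a triangle by successively attaching triangles along edges, so it is 3-colourable.

| Surface | Arc graph |
|---|---|
| Sphere, three punctures | A triangle with a triangle attached to each edge |
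| Torus, one puncture | The Farey graph |
| Projective plane, two punctures | Two adjacent triangles with a triangle attached to each outer edge |
| Klein bottle, one puncture | The cone on a line, with a triangle attached to each edge of the line |

This proves (2) for $t\le2$. If $t=2$, there are more than $d$ arcs, so a $d$-colouring gives a non-injective endomorphism. If $t=1$, there is only one arc. This proves (4) for $t\le2$.

**The twice-punctured monogon $W$.** The following example is suggested by the tagged arcs of [FST]. Let $p_0,p_1$ be the punctures. The arcs of $W$ are:

* the arc $e$ joining the punctures;
* the loop $k_i$ at $p_i$ around the other puncture, for $i\in\mathbb Z/2$;
* the arcs $r_n$, $n\in\mathbb Z$, from the boundary point to $p_{n\bmod2}$, obtained from $r_0$ by half twists;
* the loop $\ell_n$ at the boundary point around $r_n$.

The triangulations are
$$\{e,r_n,r_{n+1},r_{n+2}\},\qquad \{e,k_n,r_n,r_{n+2}\},$$
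$$\{\ell_{n+1},r_n,r_{n+1},r_{n+2}\},\qquad \{\ell_n,\ell_{n+1},r_n,r_{n+1}\}.$$
This list is closed under flips, so both lists are complete.

Let $W'$ be the quotient of $\mathbb R\times[0,1]$ by translation by $2$, with the integer points of both boundary lines marked. It is an annulus with $d(W')=4=d(W)$. Specifying arcs by the endpoints of a lift, define
$$r_n\mapsto[(0,1),(n,0)],\qquad \ell_n\mapsto[(1,1),(n+1,0)],$$
$$e\mapsto[(0,1),(2,1)],\qquad k_i\mapsto[(i,0),(i+2,0)].$$
Each listed triangulation goes to four distinct disjoint arcs. So this is an injective homomorphism $\mathcal A(W)\to\mathcal A(W')$.

Restricting it to $\operatorname{Lk}r_0$ gives an injective homomorphism from the arc graph of the once-punctured triangle to that of the hexagon. This completes (2). Both maps also induce injective homomorphisms of flip graphs that are not induced by embeddings.

**Part (4) for these two surfaces.** In the once-punctured triangle, the three radii are the only nonseparating arcs. They therefore form the only triangulation whose arcs are pairwise consecutive. By Lemma 3, an endomorphism permutes them. Every permutation is realized by a symmetry, so propagation applies.

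Now let $\varphi$ be an endomorphism of $\mathcal A(W)$. The arc $e$ lies in a cut system, whose polygon is a pentagon. By Lemma 3 the same is true of $\varphi e$, so $\varphi e$ is $e$ or some $r_n$. Cutting along $e$ gives an annulus with three marked points, which is not exceptional. Apply part (1) to $\operatorname{Lk}e\to\operatorname{Lk}\varphi e$. It shows that $\varphi e=e$, and that this map is induced by a homeomorphism of the annulus. After an isotopy, that homeomorphism descends to $W$, and propagation applies.

For non-exceptional surfaces, (4) follows from (1). ∎

## 6. Flip graphs

### 6.1. Short cycles and labels

Call a 4-cycle or 5-cycle in a flip graph a *cell*. For orientable surfaces, the next lemma is in [KP, S2].

**Lemma 4.** *A flip graph has no 3-cycles. Every cell consists of all the triangulations containing some multiarc with $d-2$ arcs. A path $T^a,T,T^b$ lies in at most one cell. It lies in a 4-cycle exactly when $a,b$ are distant, and in a 5-cycle exactly when they are consecutive.*

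*Proof.* Traverse a cycle of length at most five, starting at $T$, and let $T^a,T^b$ be the neighbours of $T$ on it. Every arc of $T$ that is removed must later be restored. If three arcs of $T$ were removed, some flip would both remove an arc of $T$ and restore one. This is impossible, because the two arcs of a flip cross.

So every triangulation on the cycle contains $K=T\setminus\{a,b\}$. The triangulations containing $K$ span the line graph of $\operatorname{Lk}K$. Now apply Lemma 1. ∎

Let $\Phi$ be a homomorphism from a subgraph of $\mathcal F(S)$ to $\mathcal F(S')$. Since the target has no 3-cycles, **$\Phi$ is injective on every 5-cycle**.

For an edge $TT^a$ of the domain, define the *label* $\lambda(T,a)$ to be the unique arc of $\Phi(T)\setminus\Phi(T^a)$. Then $\Phi(T^a)=\Phi(T^b)$ if and only if $\lambda(T,a)=\lambda(T,b)$.

If $a,b\in T$ are distinct, flippable and not parallel, call $(T,a)\to(T^b,a)$ a *move*. It takes place in a cell. If $\Phi$ is defined and injective on that cell, then
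$$\lambda(T,a)=\lambda(T^b,a).\tag{L}$$
Indeed, the image cell consists of the edges of a cycle $\operatorname{Lk}K'$. The triangulations $\Phi(T),\Phi(T^b)$ are adjacent edges of this cycle, and both labels equal their common vertex.

### 6.2. Homomorphisms cannot fold

Suppose $a,k\in T$ are consecutive, and $b\in T$ is flippable and distant from both. The triangulations containing $T\setminus\{a,k,b\}$ span a *prism*: two 5-cycles $(x_i)$ and $(y_i)$, indexed by $\mathbb Z/5$, together with the edges $x_iy_i$.

**Lemma 5.** *Suppose a homomorphism $\Phi$ from a prism to a flip graph is non-injective on some 4-cycle. Then there is $\varepsilon=\pm1$ such that $\Phi(y_i)=\Phi(x_{i+\varepsilon})$ for all $i$. In particular, $\Phi$ is non-injective on every 4-cycle, and on the neighbours of every vertex.*

*Proof.* After shifting and possibly reversing the indices, we have $\Phi(y_0)=\Phi(x_1)$. Then $\Phi(x_1)\ne\Phi(y_2)$, by injectivity on 5-cycles.

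If also $\Phi(y_1)\ne\Phi(x_2)$, the images of $x_1,y_1,y_2,x_2$ form a 4-cycle. It contains the path $\Phi(y_0),\Phi(y_1),\Phi(y_2)$, which also lies in a 5-cycle. This contradicts Lemma 4. So $\Phi(y_1)=\Phi(x_2)$, and we continue around the prism. ∎

From now on $S$ is non-exceptional. If $t\geq5$, call every homomorphism from a subgraph of $\mathcal F(S)$ to a flip graph *admissible*. If $t\le4$, call only the locally injective ones admissible.

Say that a property is *finitely forced* if there is a finite subgraph of $\mathcal F(S)$ such that the property holds for all admissible homomorphisms whose domain contains that subgraph, whatever the target.

**Proposition 6.** *For each triangulation $T$ and distinct flippable $a,b\in T$, the inequality $\Phi(T^a)\ne\Phi(T^b)$ is finitely forced.*

*Proof.* We may assume $t\ge5$. Each step below uses only finitely many 5-cycles and prisms.

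*Step 1.* Suppose some $e\in T$ is consecutive to both $a$ and $b$, and $a,b$ are consecutive in $T^e$. Injectivity on 5-cycles and (L) give
$$\lambda(T,a)=\lambda(T^e,a)\ne\lambda(T^e,b)=\lambda(T,b).$$
This applies when $a,b$ are parallel: take for $e$ an edge joining one of their ends to a third vertex of $G(T)$. It also applies when $a,e,b$ are the successive diagonals of a fan in a hexagon.

Consecutive pairs lie in 5-cycles. It remains to show that $\Phi$ is injective on the 4-cycle of each distant pair $a,b$. We use induction on the distance $n\ge1$ between the edges $a$ and $b$ in $G(T)$.

*Step 2: $n=1$.* An edge $e$ joins the quadrilaterals around $a$ and $b$. Since $t\ge5$, an edge $k$ joins a fifth triangle to one of them, say the quadrilateral around $a$. The tree $\{a,k,e,b\}$ defines a heptagon. Label its corners $0,\dots,6$ so that $e=04$ and the pentagon $01234$ contains $a$ and $k$.

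The triangulations of this pentagon are the fans $F_j$ at its corners $j\in\mathbb Z/5$, and $F_j$ is adjacent to $F_{j\pm2}$. The prism determined by $a,k,b$ has vertices $u_j$ and $v_j$, which use $F_j$ together with the diagonal $05$ or $46$, respectively.

If $\Phi$ is non-injective on our 4-cycle, Lemma 5 gives either
$$\Phi(v_j)=\Phi(u_{j+2})\text{ for all }j,\qquad\text{or}\qquad\Phi(v_j)=\Phi(u_{j-2})\text{ for all }j.$$
Both $u_0$ and $u_3$ contain $03,04,05$ as a fan in a hexagon. Flipping $03$ or $05$ in $u_0$ gives $u_2$ or $v_0$. Flipping them in $u_3$ gives $u_1$ or $v_3$. By Step 1,
$$\Phi(v_0)\ne\Phi(u_2)\qquad\text{and}\qquad\Phi(v_3)\ne\Phi(u_1).$$
This excludes both alternatives.

*Step 3: $n\ge2$.* Let $k$ be the first edge of a shortest path from $a$ to $b$. Then $a,k,b$ determine a prism, and $k,b$ are at distance $n-1$. By induction, $\Phi$ is injective on the 4-cycle of $k,b$. By Lemma 5, it is injective on the 4-cycle of $a,b$. ∎

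Consequently, injectivity on any given cell is finitely forced. So is (L) for any given move.

### 6.3. Labels depend only on the arc

In a pair $(T,a)$, we always assume that $a$ is flippable in $T$.

**Lemma 7.** *Let $C$ be a cut system and $a\in C$. Any two pairs $(T,a),(U,a)$ with $C\subset T\cap U$ are connected by moves that flip only arcs outside $C$.*

*Proof.* Let $P$ be the polygon of $C$. Call a diagonal of $P$ *transverse* if it separates the two sides of $a$. Then $a$ is flippable in $T\supset C$ exactly when $T$ contains a transverse diagonal $x$.

In that case $a$ joins the two components obtained by deleting $x$ from the tree $T\setminus C$. So no diagonal other than $x$ is parallel to $a$. By flip connectivity, all pairs $(T,a)$ with $T\supset C\cup\{x\}$ are connected by moves of the required kind. It therefore suffices to show that the transverse diagonals span a connected subgraph of $\mathcal A(S)$.

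Remove the two open sides of $a$ from $\partial P$. This leaves chains of corners $u_0,\dots,u_p$ and $v_0,\dots,v_q$ with $p+q=t\ge3$. We may assume $p\ge2$. The diagonals $u_1v_j$, for $0\le j\le q$, are transverse and pairwise disjoint. Every transverse diagonal has the form $u_iv_j$, and is equal to or disjoint from $u_1v_j$. ∎

**Lemma 8.** *Any two pairs $(T,a),(U,a)$ are connected by moves.*

*Proof.* If $a$ separates $S$, it is a bridge in every dual graph containing it. Every flip of another arc is then a move, and flip connectivity applies.

Suppose $a$ is nonseparating. By Lemma 7, each cut system containing $a$ determines one class of pairs under moves. Let $T$ be any triangulation containing $a$. Since $G(T)-a$ is connected, there are cut systems $C$ with $a\in C\subset T$. By Lemma 2, they all lie in one loopless triangulation, so they determine the same class $[T]$. This class contains $(T,a)$ if $a$ is flippable in $T$.

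If $b\ne a$ is flippable in $T$, extend $b$ to a spanning tree of $G(T)-a$. Its complement in $T$ is a cut system that contains $a$ and lies in both $T$ and $T^b$. So $[T]=[T^b]$, and flip connectivity finishes the proof. ∎

### 6.4. The exhaustion

If $t\ge5$, a *block* is a 5-cycle or a prism. If $t\le4$, a block is a cell.

**Lemma 9.** *Let $\Phi$ be an admissible homomorphism and $\Psi$ an injective homomorphism from a block $B$ to $\mathcal F(S')$. If they agree on one vertex and its neighbours in $B$, they agree on $B$.*

*Proof.* The map $\Phi$ is injective on every cell of $B$; for a prism, this follows from Lemma 5. By Lemma 4, two injective homomorphisms of a cell that agree on two adjacent edges are equal. For a prism, apply this first to the 5-cycle through the given vertex, and then to the 4-cycles in turn. ∎

Fix a loopless triangulation $T_0$, and let $Y_0$ be the union of the edges at $T_0$. Obtain $Y_{n+1}$ from $Y_n$ by adding every block $B$ such that $Y_n$ contains all the edges of $B$ at some vertex of $B$. Each $Y_n$ is finite.

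**Lemma 10.** *The union $Z=\bigcup_nY_n$ is all of $\mathcal F(S)$.*

*Proof.* Fix a cut system $C$. Call a triangulation $U\supset C$ *full* if $Z$ contains the edge $UU^b$ for every $b\in U\setminus C$.

*Claim.* Suppose that $U$ is full, that $Z$ contains $UU^a$, and that $(U,a)\to(U^b,a)$ is a move with $b\notin C$. Then $Z$ contains the cell of this move.

This is immediate unless $t\ge5$ and $a,b$ are distant. In that case, the spanning tree $U\setminus C$ has an edge $k$ joining one of the four ends of $a,b$ to a fifth vertex. The arcs $a,b,k$ determine a prism whose three edges at $U$ lie in $Z$. This proves the claim.

Call $C$ *good* if $Z$ contains every edge at every triangulation containing $C$. Suppose $C$ lies in a loopless triangulation all of whose incident edges are in $Z$. The claim for $a\notin C$, with flip connectivity, shows that every $U\supset C$ is full. The claim for $a\in C$, with Lemma 7, then shows that $C$ is good.

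In particular, the cut systems in $T_0$ are good. By Lemma 2, if one cut system in a triangulation is good, then all the cut systems in it are good. Adjacent triangulations share a cut system, since the flipped edge extends to a spanning tree. So all cut systems are good, and $Z=\mathcal F(S)$. ∎

### 6.5. Proof of Theorem B

By Theorem A, choose a finite rigid set $X$ containing the arcs of $T_0$ and of all its neighbours. Choose a finite connected subgraph $Y\supset Y_0$ of $\mathcal F(S)$ such that every vertex and every edge of $X$ is contained in some triangulation belonging to $Y$.

By Proposition 6, (L), and Lemmas 8 and 10, there is $n_0\ge1$, independent of $S'$, with the following property. For $n\ge n_0$ we have $Y\subset Y_n$, and every admissible $\Phi:Y_n\to\mathcal F(S')$ satisfies:

1. the labels $\lambda(T_0,a)$, for $a\in T_0$, are distinct;
2. for edges $TT^a$ of $Y$, the label $\lambda(T,a)$ depends only on $a$.

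Fix such a $\Phi$, and write $\varphi(a)$ for the label in (2). This defines $\varphi$ on every arc of every triangulation in $Y$. Indeed, such an arc either belongs to $T_0$ or is flipped along a path in $Y$ leading to $T_0$.

Put $D=\Phi(T_0)\setminus\varphi(T_0)$. Along an edge $TT^a$ of $Y$, the image triangulation changes by replacing $\varphi(a)$ with $\varphi(a^*)$. By induction along paths, for every $T\in Y$ the map $\varphi$ is injective on $T$, and
$$\Phi(T)=\varphi(T)\sqcup D.$$
So $\varphi$ restricts to a homomorphism $X\to\operatorname{Lk}D$.

If $a,b\in T_0$ are consecutive, their 5-cycle lies in $Y_1$. By Lemma 4, $\varphi a,\varphi b$ are then consecutive in $\Phi(T_0)$. Any two arcs of $T_0$ are connected by a chain of consecutive pairs: $G(T_0)$ is connected and loopless, and two parallel edges are both consecutive to an edge leading to a third vertex. Hence $\varphi(T_0)$ lies in a single piece $S''$ of $D$. It follows that $d(S'')=d(S)$ and that all other pieces are triangles.

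Since $X$ is rigid, $\varphi|_X$ is induced by a homeomorphism $\theta:S\to S''$. The injective homomorphism $\Psi(T)=\theta(T)\cup D$ agrees with $\Phi$ on $Y_0$. By Lemma 9, it agrees with $\Phi$ on $Y_1,Y_2,\dots,Y_n$ in turn.

Thus $(Y_n)_{n\ge n_0}$ is the required exhaustion. If $\Phi$ is defined on all of $\mathcal F(S)$, the same induction and Lemma 10 give $\Phi=\Psi$ everywhere. ∎

**Example 11.** The hexagon has $t=4$, and its flip graph has a non-injective endomorphism. Label its corners by $\mathbb Z/6$. Its fourteen triangulations fall into three classes:

* the six zigzag triangulations;
* the three fans at even corners, together with the triangulation having central triangle $024$;
* the three fans at odd corners, together with the triangulation having central triangle $135$.

No flip joins the second class to the third. The half turn exchanges these two classes and fixes each zigzag triangulation. Applying the half turn on the third class and the identity elsewhere therefore gives a non-injective endomorphism. So the first part of Theorem B fails if $t\ge5$ is replaced by $t\ge4$.
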